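\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\setr}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dt}{\partial_t}
\newcommand{\tg}{\tilde g}
\newcommand{\hg}{\hat g}
\newcommand{\tdel}{\tilde\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Complete asymptotic data for curvature coupled scalar field models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The late time behaviour of curvature coupled scalar field models is determined without symmetry
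in all space-time dimensions greater than two. The fields take values near a positive local
minimum of the Einstein frame potential, which is only required to satisfy the {\L}ojasiewicz
inequality and may be degenerate or non-isolated. Smooth data at future infinity, subject to one
divergence constraint, are shown to determine exactly one solution. Conversely, all Cauchy data
that are close to de Sitter space on the Hubble scale develop into one of these solutions. In
particular, Bieli's formal series are precisely the asymptotic expansions of such solutions in his
range of masses. The classification also holds at his mass bound, when the origin is still a
minimum of the above kind, although expansions in exponentials and powers of time then fail in
general.
\end{abstract}

\section{Introduction}

Scalar fields are among the simplest dynamical explanations for the accelerated expansion of the
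universe. If a field settles at a positive minimum of its potential, each observer is expected to
see de Sitter space in the end. The space-time as a whole nevertheless retains its
inhomogeneities, frozen at future infinity. It is natural to ask which quantities survive there,
whether they can be prescribed, and whether they determine the solution.

For the vacuum equations with positive cosmological constant in $n+1$ dimensions this is well
understood. Formal expansions go back to Starobinsky \cite{Sta} and to Fefferman and Graham
\cite{FG}, and Rendall \cite{Ren} realized them for analytic data. The correspondence between smooth
solutions and data at infinity is due to Friedrich \cite{Fri86} for $n=3$ and to Anderson \cite{And}
for odd $n$. Existence for smooth data and all $n\ge3$ was proved by Rodnianski and
Shlapentokh-Rothman \cite{RS} and again by Hintz \cite{Hin}. Cicortas \cite{Cic} obtained a sharp
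scattering theory for even $n$, and Leimbacher \cite{Lei} recently established the smooth
correspondence for all $n\ge3$.

Less is known in the presence of a scalar field. Bieli \cite{Bie} constructed formal series
solutions for a complex field with mass $\mu$ and curvature coupling $\xi$ under the condition
\begin{equation}\label{bound}
 \mu^2>-\xi n(n+1)H^2,
\end{equation}
where $H$ is the asymptotic Hubble constant. He pointed out that his ansatz breaks down already
in the case of equality. In his thesis \cite{BieT} he showed that future global solutions which are
assumed to satisfy certain decay conditions have such expansions. He also constructed solutions with
prescribed asymptotics there, following Rendall's method, whose existence part is a Fuchsian
argument for analytic data. Ringstr\"om \cite{Rin} proved future stability for a minimally coupled
field at a non-degenerate minimum, and Fournodavlos \cite{Fou} treated a massless field near
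Friedmann solutions. These two results concern the forward problem. Friedrich \cite{Fri15} solved the
problem in both directions for $n=3$ and the single mass $\mu^2=2H^2$, for which the conformal field
equations are regular.

The aim of this paper is to solve it in both directions for all $n\ge2$, any number of fields,
arbitrary curvature coupling and any positive local minimum satisfying the {\L}ojasiewicz
inequality. This includes every positive local minimum of a real analytic potential. Theorem
\ref{existence} gives existence and uniqueness for smooth asymptotic data. Theorem \ref{complete}
shows that the solutions so obtained include the developments of an open set of Cauchy data, with
no assumption on their future. Theorem \ref{series} identifies the expansions with those of
\cite{Bie} when (\ref{bound}) holds. At a degenerate minimum the field may decay like a power of
time at some points and exponentially at others, or the asymptotic Hubble constant may vary in
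space. The expansion is therefore taken about a family of exact Friedmann solutions, one for each
point of space. On a formal level this idea is familiar from the gradient expansion \cite{SB} and
from holographic renormalization \cite{Pap}.

Section \ref{equations} gives the two forms of the equations that are needed, and section
\ref{setup} provides the function classes and energy estimates. Section \ref{formal} constructs
and classifies the formal solutions. The main theorems are proved in section \ref{construct}, and
section \ref{discussion} describes what happens at the bound (\ref{bound}).

\section{Reduction of the equations}\label{equations}

Let $M$ be a compact manifold without boundary of dimension $n\ge2$. All objects are smooth. On a
ball $\mathbb B\subset\setr^d$ about the origin let a Riemannian metric $h$, a potential $U$ and a
positive function $\Omega$ be given. The unknowns are a Lorentzian metric $\tg$ and a field $\phi$
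with values in $\mathbb B$. In terms of the Einstein frame metric $\hg=\Omega(\phi)^2\tg$ the
equations are
\begin{equation}\label{E}
 \Ric(\hg)=\phi^*h+\frac{2U}{n-1}\,\hg,\qquad \tau_{\hg}\phi=\grad U,
\end{equation}
where $\tau$ is the wave map operator with target $h$. The model of \cite{Bie} has $d=2$ and the
Lagrangian $\frac12F\tilde R-\frac12|d\phi|^2-V(|\phi|^2)$ with $F=1-\xi|\phi|^2$, $V(0)=\Lambda$
and $V'(0)=\mu^2/2$. By the usual conformal transformation \cite{Mae} it is the case
\begin{equation}\label{model}
 \Omega=F^{\frac1{n-1}},\qquad U=F^{-\frac{n+1}{n-1}}V,\qquad
 h=\frac{|d\phi|^2}{F}+\frac n{n-1}\frac{dF^2}{F^2}.
\end{equation}
Here the Hessian of $U$ at the origin is $\mu^2+\xi n(n+1)H^2$ times the identity, so (\ref{bound})
says that the origin is a non-degenerate minimum.

The standing assumption of this paper is that $U$ has a local minimum at $0$ with $U(0)>0$, and that
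for some $\vartheta\in[1/2,1)$
\begin{equation}\label{loj}
 (U-U(0))^{\vartheta}\le C|dU|\quad\mbox{near }0 .
\end{equation}
This inequality holds for all real analytic $U$ \cite{Loj}, at non-degenerate minima, and for functions of
$|\phi|^2$ at minima of finite order. By constant rescalings and a linear change of coordinates it
is arranged that $U(0)=n(n-1)/2$, $\Omega(0)=1$ and $h(0)$ is Euclidean. Then $H=1$.

As in \cite{Bie}, Gaussian coordinates for $\tg$ are used, so that
\[
 \tg=-dt^2+g,\qquad \hg=-N^2dt^2+\gamma,\qquad N=\Omega(\phi),\qquad \gamma=N^2g .
\]
The pair $(g,\phi)$ is called a solution if (\ref{E}) holds. Put $\chi=\frac12g^{-1}\dt g$ and
$\pi=N^{-1}\dt\phi$, and let $\theta$ and $\sigma$ be the trace and the trace-free part of
$(2N)^{-1}\gamma^{-1}\dt\gamma$. The Hamiltonian constraint, the trace-free evolution equation and the
field equation read
\begin{align}
 (1-1/n)\theta^2&=2U+|\pi|^2+|\sigma|^2+q_0,\label{ham}\\
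 \dt\sigma&=-N\theta\sigma+q_1,\label{shear}\\
 \dt\pi&=-N\big(\theta\pi+\grad U+\Gamma(\pi,\pi)\big)+q_2 .\label{field}
\end{align}
Here $\Gamma$ denotes the Christoffel symbols of $h$. The terms $q=(q_0,q_1,q_2)$ contain all spatial
derivatives and are computed with $\gamma$:
\[
 q_0=|\nabla\phi|^2-R,\quad q_1=(\nabla^2N-N\Ric+N\phi^*h)^{\rm tf},\quad
 q_2=N\tau_\gamma\phi+\langle\nabla N,\nabla\phi\rangle .
\]
If these equations hold, the difference of the Einstein and energy momentum tensors consists of a
spatial pure trace part $\Pi\gamma$ and the momentum constraint quantity
\begin{equation}\label{mom}
 J=\dv\sigma-(1-1/n)\,d\theta-h(\pi,d\phi).
\end{equation}
That difference is divergence free, which gives the consistency conditions
\begin{equation}\label{consist}
 \theta\,\Pi=N^{-2}\dv(N^2J),\qquad \dt J+N\theta J=d(N\Pi).
\end{equation}
If (\ref{ham})--(\ref{field}) hold only up to errors, then (\ref{consist}) holds up to terms linear in
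these errors and their first derivatives.

For energy estimates the curvature is taken as an unknown, as in \cite{Fri96}. In terms of $\tg$,
equations (\ref{E}) have the form
\begin{equation}\label{jordan}
 \tilde\Box\phi=Q_1(\phi,d\phi),\qquad \Ric(\tg)=(n-1)\tdel^2\ln N+Q_2(\phi,d\phi).
\end{equation}
In a chart let $e_0=\dt$ and $e_i=e_i^a\partial_a$ be a $\tg$-orthonormal frame which is parallel along
$e_0$. Put $\omega_{i\alpha\beta}=\tg(\tdel_{e_i}e_\alpha,e_\beta)$, so that $\omega_{i0j}=\chi_{ij}$, and let
$\phi_\alpha$, $\phi_{\alpha\beta}$ be the frame components of $d\phi$, $\tdel d\phi$. Then
\begin{equation}\label{transport}
 \dt e_i=-\chi_{ij}e_j,\quad
 \dt\omega_{i\alpha\beta}=-\chi_{ij}\omega_{j\alpha\beta}+\tilde R_{0i\alpha\beta},\quad
 \dt\phi=\phi_0,\quad \dt\phi_\alpha=\phi_{0\alpha},
\end{equation}
with $\tilde R_{\alpha\beta\mu\nu}=\tg(\tilde R(e_\alpha,e_\beta)e_\mu,e_\nu)$.

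Regard $\tdel d\phi$ as a tensor valued 1-form and the curvature as a tensor valued 2-form. The
exterior derivative and the divergence of the former follow from the Ricci identity and
(\ref{jordan}). The latter is closed, and its divergence is the curl of the Ricci tensor, in which
the third derivatives of $\ln N$ reduce to a curvature term. For these two forms $\Theta$, respectively, the
expressions
\[
 \dt\Theta_0-e_j\Theta_j,\quad \dt\Theta_j-e_j\Theta_0
 \qquad\mbox{and}\qquad
 \dt\Theta_{0i}-e_j\Theta_{ji},\quad \dt\Theta_{ij}-e_i\Theta_{0j}+e_j\Theta_{0i}
\]
are therefore smooth functions of the undifferentiated unknowns. Both systems are symmetric if only
$i<j$ is kept in the last expression. Let $u$ be the vector
$(e^{t/4}e_i^a,\omega_{i\alpha\beta},\phi,\phi_\alpha,\phi_{\alpha\beta},\tilde R_{\alpha\beta\mu\nu})$,
with the identity subtracted from $\chi$ and the tensor of constant curvature one subtracted from
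$\tilde R$. Every solution then satisfies
\begin{equation}\label{hyp}
 \dt u+e^{-t/4}\cA^a(u)\partial_au=\cB(u).
\end{equation}
The matrices $\cA^a$ are symmetric and linear in $u$, the function $\cB$ is smooth for
$\phi\in\mathbb B$, and neither depends on the chart.

\section{Analytic setup}\label{setup}

A function or tensor field on $M\times[T,\infty)$ is said to be in $\cO(m)$ if it and all its
derivatives, taken in fixed charts, are $O(e^{-(m-\kappa)t})$ for every $\kappa>0$. The intersection
of these classes is $\cO(\infty)$. Three elementary facts will be used.
\begin{itemize}
\item $\cO(m)\cO(m')\subset\cO(m+m')$.
\item An element of $\cO(0)$ which is $O(e^{-mt})$ lies in $\cO(m)$. This follows by interpolation between
$C^0$ and $C^k$ on $M\times[t,t+1]$ with $k$ large.
\item If $w_m\in\cO(m)$ for a sequence $m\to\infty$, then cutting off $w_m$ before sufficiently late
times gives a \emph{Borel sum} $w$, with $w-\sum_{p<m}w_p\in\cO(m)$ for all $m$. It is unique modulo
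$\cO(\infty)$.
\end{itemize}
Local existence and the $C^1$ continuation criterion for symmetric hyperbolic systems, and the
Gagliardo--Nirenberg and Moser inequalities, are used as in \cite[Chapters 13 and 16]{Tay}.

The first lemma shows that uniform convergence, however slow, forces all derivatives to grow
subexponentially. The device of interpolating against a high norm whose growth rate does not depend
on its order is taken from Rodnianski and Speck \cite{RSp}. Let $B_t\subset\setr^n$ be the closed ball of
radius $1+e^{-t/4}$, and let $\|\cdot\|_s$ and $\|\cdot\|_\infty$ be the norms of $H^s(B_t)$ and
$L^\infty(B_t)$.

\begin{lemma}\label{growth}
For a system of the form (\ref{hyp}) there are $\eta_0,C_0>0$ with the following property. Let $u$ be a
solution on $\{x\in B_t\}$, let $u_*$ be a smooth function of $x$, and suppose $|u|,|u_*|\le\eta_0$. Then
for every integer $s\ge1$
\begin{equation}\label{energy}
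 \frac d{dt}\|u\|_s\le\big(C_0+C_s\|u-u_*\|_\infty+C_se^{-t/4}\|\partial u\|_\infty\big)\|u\|_s+C_{s,u_*}.
\end{equation}
Suppose in addition that $u$ exists for all large $t$, that $e^{-t/4}\|\partial u\|_\infty$ is integrable,
and that $\sup_{t\ge t'}\|u(t)-u(t')\|_\infty\to0$ as $t'\to\infty$. Then $u\in\cO(0)$ on the unit ball.
\end{lemma}

\begin{proof}
Choose $\eta_0$ such that $|\cA^a(u)n_a|\le1/4$ for unit vectors $n_a$. The boundary terms in the $L^2$
estimate for $\partial^\beta u$, $|\beta|\le s$, are then non-positive. By Moser's inequality the
principal part contributes at most $C_se^{-t/4}\|\partial u\|_\infty\|u\|_s$.

For $\beta\ne0$, $\partial^\beta\cB(u)$ is the sum of $\cB'(u)\partial^\beta u$ and of products of at least
two derivatives of $u$ with bounded coefficients. The terms of the first kind contribute
$\sup|\cB'|\,\|u\|_s$. In the products write $u=u_*+u'$. Those containing only derivatives of $u'$ are
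bounded in $L^2$ by $C_s\|u'\|_\infty\|u'\|_s$. The others involve at most $s-1$ derivatives of $u'$ in
total, so they are bounded by $C_{s,u_*}(1+\|u'\|_{s-1})$. By interpolation their sum is at most
$\|u\|_s+C_{s,u_*}$. This proves (\ref{energy}) with $C_0=\sup|\cB'|+1$.

For the last assertion fix $s$ and take $u_*=u(t')$, with $t'$ so large that $C_s\|u-u_*\|_\infty\le1$
afterwards. Gronwall's lemma gives $\|u\|_s=O(e^{(C_0+1)t})$. As $\|u\|_0$ is bounded, it follows that
$\|u\|_j=O(e^{(C_0+1)jt/s})$ for $j\le s$, and $s$ is arbitrary. Time derivatives are obtained from the
equation.
\end{proof}

The second lemma solves equations backwards from infinity. It adapts the argument of Hintz \cite{Hin}
to coefficients which need not have smooth limits.

\begin{lemma}\label{backward}
On a Euclidean vector bundle over $M$ with a fixed metric connection $\nabla^0$ consider
\[
 \cA^0(t,x,z)\dt z+\cA^a(t,x,z)\nabla^0_az=\cB(t,x,z)
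\]
with symmetric $\cA^0$, $\cA^a$. Suppose that, uniformly for small $z$, $\cA^0$, $\cB$ and all their
$z$-derivatives are in $\cO(0)$, while $\cA^a$ and all its $z$-derivatives are in $\cO(1/2)$. Suppose also
that at $z=0$ the derivative $\partial_z\cB$ is bounded and $\cA^0-1$ and $\cB$ are in $\cO(\infty)$. Then
there is a solution $z\in\cO(\infty)$ for large $t$, and any two such solutions agree for large $t$.
\end{lemma}

\begin{proof}
Put $\cE_s^2=\sum_{j\le s}e^{-2jt}\int_M\langle\cA^0(\nabla^0)^jz,(\nabla^0)^jz\rangle$. As long as $t$ is
large and $\|z\|_{C^1}\le e^{-t}$, one has for all $s$ and $p$
\begin{equation}\label{back}
 |\dt\cE_s|\le C_s\cE_s+C_{s,p}e^{-pt}.
\end{equation}
To see this, divide by $\cA^0$, differentiate $j$ times and expand the coefficients about $z=0$. The
terms without $z$ are in $\cO(\infty)$. The linear terms of order $j$ have bounded coefficients. Linear
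terms of lower order have coefficients in $\cO(0)$ and gain $e^{-t}$ from the weights. The nonlinear terms
gain $\|z\|_{C^1}$ by Moser's inequalities. Finally, the total derivatives of $\cA^0$ in time and of $\cA^a$
in space are bounded, because $\dt z=O(e^{-t})$.

Solve backwards from $z(T')=0$. By (\ref{back}) with $p>C_s$, every $C^k$ norm of $z$ decays faster than
any exponential, uniformly in $T'$. This improves the assumed $C^1$ bound on $[T,T']$ for some $T$
independent of $T'$. A subsequence converges to the required solution as $T'\to\infty$.

The difference $z'$ of two solutions in $\cO(\infty)$ satisfies
$\|z'(t)\|_{L^2}\le Ce^{C(T'-t)}\|z'(T')\|_{L^2}$. The right hand side tends to zero as $T'\to\infty$.
\end{proof}

\section{Formal solutions}\label{formal}

Write $y=(\phi,\pi)\in\setr^{2d}$, and let $\theta_0(y)$ be the positive root of (\ref{ham}) for $\sigma=0$,
$q=0$. The spatially flat Friedmann solutions are governed by
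\[
 \dt y=f(y):=N\big(\pi,\,-\theta_0\pi-\grad U-\Gamma(\pi,\pi)\big).
\]
The next lemma is a uniform version of the convergence argument of \cite{HJ,CJ}. It is the only
place where (\ref{loj}) enters the estimates.

\begin{lemma}\label{ode}
Let $\eps>0$ be small, $|y(0)|\le\eps$ and $|\dt y-f(y)|\le\eps e^{-t/2}$ on $[0,t_1]$. Then the length of
the curve $y|_{[t,t_1]}$ is at most $C\min\{\eps^2,1/t\}^{1-\vartheta}$, with $C$ independent of $y$, $\eps$
and $t_1$.
\end{lemma}

\begin{proof}
Put $\Upsilon^2=|\pi|^2+|dU|^2+\eps^2e^{-t}$ and
\[
 \cH=\tfrac12|\pi|^2+U-U(0)+c_1\,dU(\pi)+C_1\eps^2e^{-t}.
\]
Near a local minimum $|dU|^2\le C(U-U(0))$, so $\cH>0$ for small $c_1$. Up to an error
$O(\eps e^{-t/2}(|\pi|+|dU|))$, the derivative $\dt\cH$ equals
\[
 -N\theta_0|\pi|^2+c_1N\big({\rm Hess}\,U(\pi,\pi)-\theta_0\,dU(\pi)-|dU|^2\big)-C_1\eps^2e^{-t}.
\]
Choosing $c_1$ small and then $C_1$ large gives $\dt\cH\le-\Upsilon^2/C$. By (\ref{loj}),
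$\cH^\vartheta\le C\Upsilon$. Hence
\[
 |\dt y|\le C\Upsilon\le-C\dt\cH^{1-\vartheta},\qquad \dt\cH\le-\cH^2/C .
\]
The second inequality gives $\cH\le C\min\{\eps^2,1/t\}$, and the first then gives the length bound. All
this holds while $y$ stays in a fixed neighbourhood of zero, which by the length bound it cannot leave.
\end{proof}

The eigenvalues of $L=f'(0)$ are the numbers $-k$ for which $k(n-k)$ is an eigenvalue of
${\rm Hess}\,U(0)$. Let $0=\lambda_0<\lambda_1<\dots<\lambda_\ell=n$ consist of $0$, $n$ and the real parts
of these $k$. Let $P_j$ be the real spectral projection belonging to $\lambda_j$, which may be zero for
$j=0,\ell$. The range of $P_0$ is $\ker{\rm Hess}\,U(0)\times\{0\}$. On trace-free symmetric tensors, $L$ is
defined to be $-n$, so that $P_\ell=1$ there. Put $P^m=\sum_{\lambda_j>m}P_j$.

Let $D$ be the additive semigroup generated by $c/2,c\lambda_1,\dots,c\lambda_\ell$. It is discrete, so the
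constant $c\in(3/4,1)$ can be fixed so close to one that
\begin{equation}\label{gap}
 D\cap(c\lambda_j,\lambda_j]=\emptyset\qquad(j=1,\dots,\ell).
\end{equation}
The factor $c$ leaves room for decay rates that vary slightly in space. Let $\delta=\min D<1/2$, let
$m^+\le m+\delta$ be the successor of $m$ in $D$, and let $2\rho>0$ be the distance between $D$ and
$\{\lambda_0,\dots,\lambda_\ell\}$. By (\ref{gap}),
\begin{equation}\label{jump}
 P^m-P^{m^+}=\begin{cases}P_j&\mbox{if }m=c\lambda_j,\\0&\mbox{otherwise,}\end{cases}
 \qquad\quad (cn)^+\ge n+2\rho .
\end{equation}

\begin{lemma}\label{perron}
There is $\eta>0$ such that the following holds on $t\ge0$ for every $m\in D$. Let $r\in\cO(m)$, and let
$b(t,x,z)$ satisfy $b(t,x,0)=0$ and $|\partial_zb|\le\eta$. Assume that all derivatives of $\partial_zb$ are
in $\cO(0)$ uniformly in $z$. Then for each smooth $z_0=P^mz_0$ there is exactly one $z\in\cO(m)$ with
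\[
 \dt z=Lz+b(t,x,z)+r,\qquad P^mz(0)=z_0 .
\]
At each point $x$ it depends only on the values of $b$, $r$, $z_0$ over $x$, and
$\sup_t|z|\le C(|z_0|+\sup_te^{(m-\rho)t}|r|)$.
\end{lemma}

\begin{proof}
This is the Lyapunov--Perron method. The problem is equivalent to $z=e^{tL}z_0+G(b+r)$, where
\[
 (Gr)(t)=\int_0^te^{(t-t')L}P^mr(t')\,dt'-\int_t^\infty e^{(t-t')L}(1-P^m)r(t')\,dt' .
\]
For $m-\rho\le\beta<m$ the distance of $\beta$ from all $\lambda_j$ is at least $\rho$. Thus $G$ is bounded
in the norm $\sup_te^{\beta t}|z|$ by a constant $C_\rho$ independent of $m$ and $\beta$. For
$\eta=1/(2C_\rho)$ the iteration is a contraction at each $x$.

A spatial derivative of order $j$ of $b(t,x,z)$ is the sum of $\partial_zb\,\partial^jz$ and of terms with
subexponential coefficients that contain a lower derivative of $z$ as a factor. By induction on $j$, all spatial
derivatives of the iterates are bounded uniformly in each of these norms. The same then holds for the limit,
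and time derivatives follow from the equation.
\end{proof}

Fix a ball $Y\subset\setr^{2d}$ about zero on which $|N\theta_0-n|\le\min\{\eta,\rho\}$. Take it so small
that $f(y)-Ly$ extends from $Y$ to a compactly supported function $f_1$ with $|f_1'|\le\eta$. By Lemma
\ref{ode} there is $\eps_0>0$ such that Friedmann solutions with $|y(0)|<\eps_0$ remain in $Y$.

\begin{defin}
Asymptotic data $(A,S,v)$ consist of a Riemannian metric $A$ on $M$, an $A$-symmetric trace-free
endomorphism field $S$, and a map $v:M\to\setr^{2d}$ whose components $v_j=P_jv$ satisfy $|v_0|<\eps_0$.
\end{defin}

No other smallness is imposed, and at a non-degenerate minimum $v_0=0$. The \emph{background} of the data is
defined at each point of $M$ by
\[
 \dt\bar y=f(\bar y),\quad\bar y(0)=v_0,\qquad \dt\ln a=\bar N\bar\theta/n,\quad a(0)=1,
\]
where $\bar N$ and $\bar\theta$ are the values of $N$ and $\theta_0$ at $\bar y$. By Lemma \ref{ode},
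$\bar y$ converges uniformly. Lemma \ref{growth} with $\cA^a=0$, in which case $\eta_0$ need not be small,
then gives $\bar y,\ln a\in\cO(0)$. Since $2\rho\le n-cn$, the choice of $Y$ yields $a^{-1}\in\cO(c)$ and
$a^n\in\cO(-n-\rho)$.

The deviation from the background is described by $w=(E-1,\Sigma,y-\bar y)$. Here $E$ is an endomorphism
field, $\Sigma$ is $A$-symmetric and trace-free, and
\begin{equation}\label{ansatz}
 \gamma=a^2A(E^{-1}\cdot,E^{-1}\cdot),\qquad\sigma=E\Sigma E^{-1}.
\end{equation}
Define $\theta$ as the positive root of (\ref{ham}), and impose $\dt\phi=N\pi$, equation (\ref{field}) and
\begin{equation}\label{frame}
 \dt E=-E\big(N\Sigma+(N\theta-\bar N\bar\theta)/n\big),\qquad\dt\Sigma=-N\theta\Sigma+E^{-1}q_1E .
\end{equation}
The first equation makes $\theta$ and $\sigma$ the expansion and shear of $\gamma$, and the second is then
(\ref{shear}). Write this system as
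\begin{equation}\label{red}
 \dt w=\cL w+\cF[w],
\end{equation}
where $\cL$ is the linearization at $w=0$ with $q$ omitted:
\[
 \cL(E',\Sigma,y')=\big(-\bar N\Sigma-(N\theta_0)'(\bar y)y'/n,\ -\bar N\bar\theta\Sigma,\ f'(\bar y)y'\big).
\]
Lemma \ref{perron} applies to the last two components, and the first can then be integrated from infinity.
Hence for $m\in D$ and $r\in\cO(m)$ the equation $\dt w=\cL w+r$ has exactly one solution in $\cO(m)$ with
prescribed $P^mw(0)$. Here $P^m$ is understood to discard the first component.

The right hand side of (\ref{red}) is a smooth function of $(\bar y,w,q)$ which vanishes for $w=0$, $q=0$.
Moreover, $a^2q$ is a polynomial in the first and second spatial derivatives of $\ln a$, $E$ and $\phi$, with
coefficients smooth in $(x,E,\phi)$. Substitute $\sum_{m\in D}w_mX^m$ for $w$ and $X^{2c}a^{-2}$ for $a^{-2}$,
with a formal variable $X$. Taylor expansion turns $\cF$ into a series $\sum_{m\in D}r_mX^m$, in which $r_m$
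involves only the $w_p$ with $p<m$. If these satisfy $w_p\in\cO(p)$, then $r_m\in\cO(m)$. Every term of $\cF$
that contains $w$ has a further factor in $\cO(\delta)$, so Taylor's theorem gives
\begin{equation}\label{taylor}
 w-\sum_{p<m}w_p\in\cO(m)\quad\Longrightarrow\quad\cF[w]-\sum_{p\le m}r_p\in\cO(m^+).
\end{equation}
The coefficients $w_m\in\cO(m)$ are now defined inductively by
\begin{equation}\label{coeff}
 \dt w_m=\cL w_m+r_m,\qquad
 P^mw_m(0)=\begin{cases}v_j&\mbox{if }m=c\lambda_j,\ 0<j<\ell,\\(S,v_\ell)&\mbox{if }m=cn,\\
 0&\mbox{otherwise.}\end{cases}
\end{equation}
By (\ref{taylor}) their Borel sum solves (\ref{red}) modulo $\cO(\infty)$. Through (\ref{ansatz}) and
$g=N^{-2}\gamma$ it defines a pair $(g,\phi)$ for large $t$.

\begin{defin}\label{hasdata}
A pair $(g,\phi)$ is said to have the data $(A,S,v)$ if it agrees modulo $\cO(\infty)$ with the pair just
constructed.
\end{defin}

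\begin{lemma}\label{classify}
A pair has at most one set of data. If $A$ and $v_0$ are given and $w\in\cO(\delta)$ solves (\ref{red}), then
the pair defined by $w$ has data.
\end{lemma}

\begin{proof}
Suppose that a pair has two sets of data. The difference $z=\bar y'-\bar y$ of the backgrounds lies in
$\cO(\delta)$ and satisfies $\dt z=Lz+f_1(\bar y+z)-f_1(\bar y)$. As $P^\delta=1-P_0$, also $P^\delta z(0)=0$.
So $z=0$ by Lemma \ref{perron}, and $v_0$, $a$ and $A=\lim a^{-2}\gamma$ agree. The first equation in
(\ref{frame}) together with $E\to1$ shows that $E$, and hence $w$, is determined modulo $\cO(\infty)$. If the
remaining data first differ at $m=c\lambda_j$, then $w_m-w_m'$ solves the homogeneous linear equation, lies in
$\cO(m^+)$, and is annihilated by $P^{m^+}$ at $t=0$. It therefore vanishes, which contradicts (\ref{coeff}).

For the second assertion extend $w$ smoothly to $t\ge0$. Assume that the data with $c\lambda_j<m$ have been
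chosen such that $z=w-\sum_{p<m}w_p\in\cO(m)$. This holds for $m=\delta$. By (\ref{taylor}),
$r=(\dt-\cL)z-r_m$ lies in $\cO(m^+)$. Let $z'\in\cO(m^+)$ solve $(\dt-\cL)z'=r$ with
$P^{m^+}z'(0)=P^{m^+}z(0)$. Then $z-z'\in\cO(m)$ solves the differential equation in (\ref{coeff}). By
(\ref{jump}) it also satisfies the initial condition, where for $m=c\lambda_j$ the new datum is defined to be
$P_j(z-z')(0)$. Thus $z-z'=w_m$, and the assumption holds for $m^+$.
\end{proof}

It remains to impose the momentum constraint.

\begin{lemma}\label{constraint}
There is a 1-form $Z(A,v)$, whose value at a point depends only on finitely many derivatives of $A$ and $v$
there, such that a pair with data $(A,S,v)$ satisfies (\ref{E}) modulo $\cO(\infty)$ if and only if
\begin{equation}\label{divS}
 \dv_AS=Z(A,v).
\end{equation}
\end{lemma}

\begin{proof}
Equations (\ref{ham})--(\ref{field}), and hence (\ref{consist}), hold modulo $\cO(\infty)$. Let
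$\cJ=a^nJ/\det E$, which is $J$ times the ratio of the volume elements of $\gamma$ and $A$. Since $\theta$ is
bounded away from zero, $\Pi$ can be eliminated from (\ref{consist}). The result is
\[
 \dt\cJ=a^{-2}\mathcal D\cJ\quad\mbox{modulo }\cO(\infty),
\]
where $\mathcal D$ is a linear spatial differential operator with coefficients in $\cO(0)$. So $\cJ\in\cO(m)$
implies $\dt\cJ\in\cO(m+1)$. Starting from $\cJ\in\cO(-n-\rho)$, finitely many integrations give
$\cJ\in\cO(0)$. Then $\dt\cJ\in\cO(1)$, so $\cJ$ has a smooth limit, which equals $\lim a^nJ$. If this limit
vanishes, repeated integration from infinity gives $J,\Pi\in\cO(\infty)$. The converse is clear.

Define $Z(A,v)=-\lim a^nJ$ for the data $(A,0,v)$. By (\ref{jump}) only the finitely many $w_m$ with $m\le cn$
contribute, which proves the locality of $Z$. Passing from $0$ to $S$ leaves $w_m$ unchanged for $m<cn$ and
changes $w_{cn}$ by $(E',a^{-n}S,0)$ with $E'\in\cO(cn)$. Products of this change with elements of
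$\cO(\delta)$, as well as all later coefficients, lie in $\cO(n+2\rho)$. Modulo this class $\theta$ and $y$
are unchanged, and by (\ref{mom}) $J$ changes by
\[
 \dv_{a^2A}(a^{-n}S)=a^{-n}\dv_AS .
\]
Since $a^n\in\cO(-n-\rho)$, it follows that $\lim a^nJ=\dv_AS-Z(A,v)$.
\end{proof}

If $A$ has no conformal Killing fields, then $\dv_A$ maps the trace-free symmetric tensors onto the 1-forms
\cite{Yor}. In that case (\ref{divS}) is solvable for every $v$, and the transverse traceless part of $S$ is
free.

\section{Construction of the solutions}\label{construct}

A pair $(g,\phi)$ will be called \emph{tempered} if the following conditions hold.
\begin{itemize}
\item $g=e^{2\psi}(A+\cO(\kappa))$ for some $\kappa>0$ and some Riemannian metric $A$, with
$e^{-\psi}=O(e^{-t/2})$.
\item $\psi$ and $\phi$ lie in $\cO(0)$, their first two time derivatives are bounded, and $\phi$ stays in a
compact subset of $\mathbb B$.
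\end{itemize}
Pairs having data are tempered, with $e^\psi=a/N$.

For a tempered pair, (\ref{transport}) shows that $e^\psi e_i$ converges to an $A$-orthonormal frame with
remainder in $\cO(\kappa)$. Parallel transport thus identifies space-time tensors with sections of fixed
Euclidean bundles over $M$. One has $e_i^a\in\cO(1/2)$. The frame components of the connection, of its first
frame derivatives, of the curvature, and of $d\phi$ and $\tdel d\phi$ are bounded and in $\cO(0)$, because each
spatial derivative comes with a factor $e^{-\psi}$. As $\psi$ grows at most linearly, $\cO(\infty)$ has the same
meaning for frame and coordinate components.

\begin{lemma}\label{correct}
Let $(g_0,\phi_*)$ be tempered and satisfy (\ref{E}) modulo $\cO(\infty)$. Then for large $t$ there is a solution
$(g,\phi)$ which agrees with it modulo $\cO(\infty)$. Any two such solutions coincide for large $t$.
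\end{lemma}

\begin{proof}
\emph{Existence in wave gauge.} Let $\hg_0$ be the Einstein frame metric of the given pair, and use the frame of
that pair. Put $W^\lambda=\hg^{\mu\nu}(\Gamma(\hg)-\Gamma(\hg_0))^\lambda_{\mu\nu}$, and replace $\Ric(\hg)$ in
(\ref{E}) by $\Ric(\hg)-\frac12\mathsf L_W\hg$, where $\mathsf L$ is the Lie derivative. For
$z=(\hg-\hg_0,\phi-\phi_*)$ this gives a system
\[
 G^{\alpha\beta}e_\alpha e_\beta z=\cB(t,x,z,e_\alpha z),\qquad G^{\alpha\beta}=\Omega(\phi_*)^2\hg^{\alpha\beta},
\]
in which $e_i$ acts through the connection of $A$. At $z=0$ the matrix $G$ is Minkowskian and
$\cB\in\cO(\infty)$. The linearization of $\cB$ there is built from the bounded quantities listed above.

Introduce unknowns $z_\alpha$ for $e_\alpha z$. Write the principal part as
$-G^{00}\dt z_0-2G^{0i}e_iz_0-G^{ij}e_iz_j$, and add the equations
\[
 \dt z=z_0,\qquad G^{ij}(\dt z_j-e_jz_0+\chi_{jl}z_l)=0 .
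\]
Lemma \ref{backward} provides a solution in $\cO(\infty)$. The quantities $z_j-e_jz$ lie in $\cO(\infty)$ and
satisfy a homogeneous linear ordinary differential equation with bounded coefficients, so they vanish. The
Bianchi identity and the field equation give $\hat\Box W+\Ric(\hg)W=0$. As $W\in\cO(\infty)$, the same reduction
and the uniqueness part of Lemma \ref{backward} give $W=0$. So (\ref{E}) holds.

\emph{Gaussian coordinates.} Let $\tg=\Omega(\phi)^{-2}\hg$. The equation $\tdel_{\mathsf X}\mathsf X=0$ for a
vector field $\mathsf X=\dt+\mathsf X'$ has scalar principal part and satisfies the hypotheses of Lemma
\ref{backward}, since $\tdel_{\dt}\dt\in\cO(\infty)$. It thus has a solution with $\mathsf X'\in\cO(\infty)$. Let
$t\mapsto\Phi(t,x)$ be the integral curve of $\mathsf X$ asymptotic to $t\mapsto(t,x)$. Integration from infinity
shows that $\Phi$ differs from the identity by $\cO(\infty)$, so it is an embedding for large $t$.

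The pull-backs of $\tg$ and $\phi$ by $\Phi$ still agree with $-dt^2+g_0$ and $\phi_*$ modulo $\cO(\infty)$. The
$t$-lines are now affinely parametrized geodesics, which means $\dt\tg_{tt}=0$ and
$2\dt\tg_{ta}=\partial_a\tg_{tt}$. The limits at infinity then give $\tg_{tt}=-1$ and $\tg_{ta}=0$.

\emph{Uniqueness.} Two such solutions are tempered. Choose their frames with the same limits. The corresponding
solutions $u,u'$ of (\ref{hyp}) are bounded and in $\cO(0)$, and $u-u'\in\cO(\infty)$. Since
$e^{-t/4}\partial u'$ is bounded,
\[
 \big(\dt+e^{-t/4}\cA^a(u)\partial_a\big)(u-u')=O(|u-u'|).
\]
The values of $|u-u'|$ in overlapping charts are uniformly comparable, because the frames are related by rotations
independent of $t$. A partition of unity gives an $L^2$ energy $\cE$ for $u-u'$ on $M$ with $|\dt\cE|\le C\cE$. It
decays faster than any exponential and hence vanishes.
\end{proof}

Lemmas \ref{classify}, \ref{constraint} and \ref{correct} together prove the first main result.

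\begin{theorem}\label{existence}
Let $(A,S,v)$ be smooth asymptotic data. There is a solution of (\ref{E}) on some $M\times[T,\infty)$ having these
data if and only if $\dv_AS=Z(A,v)$. Two solutions having data coincide for large $t$ if and only if their data are
equal.
\end{theorem}

The second main result shows that no solution near de Sitter space has been missed. Cauchy data are always
understood to satisfy the constraints. By local existence \cite{CB} and compactness of $M$, they have a maximal
\emph{Gaussian development} $(g,\phi)$ on some $M\times[0,t_*)$. As in \cite{Rin}, the smallness condition is local
in space.

\begin{theorem}\label{complete}
There are an integer $j_0$ and $\eps_1>0$, depending only on $n$, $h$, $U$ and $\Omega$, with the following property.
Let smooth Cauchy data on any compact $M$ satisfy
\begin{equation}\label{small}
 \big|(\nabla^g)^j\big(\Rm(g),\,\chi-1,\,\phi,\,\dt\phi\big)\big|_g<\eps_1\qquad(0\le j\le j_0).
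\end{equation}
Then their Gaussian development exists for all $t\ge0$, is future causally geodesically complete, and has
asymptotic data. It is thus one of the solutions of Theorem \ref{existence}.
\end{theorem}

\begin{proof}
Fix an integer $s\ge8(n+2)(C_0+1)$ and put $j_0=s+3$. Small constants $\eta_1$, $\eps$ and $\eps_1$ are chosen in
this order.

\emph{Charts.} For $x_0\in M$ pull the solution back by $x\mapsto\exp_{x_0}(x/\eps)$, $|x|\le2$, using the initial
metric. Take the initial frame to be radially parallel. If $\eps_1$ is small in terms of $\eps$, the Jacobi equation
shows that this map is a local diffeomorphism and that the frame is as close to $\eps\partial_i$ in $C^{s+1}$ as
desired. With the Gauss and Codazzi equations and (\ref{jordan}) this gives $\|u(0)\|_{C^s}\le C\eps$.

\emph{Bootstrap.} Consider a time interval starting at zero on which
\begin{equation}\label{boot}
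 \|u\|_\infty\le\eta_1,\qquad\int_0^te^{-t'/4}\|\partial u\|_\infty\,dt'\le1 .
\end{equation}
If $\eta_1\le\min\{\eta_0,1/C_s\}$, then (\ref{energy}) with $u_*=0$ gives $\|u\|_s\le Ce^{(C_0+1)t}$. Therefore
\[
 \|\partial u\|_\infty\le C\|u\|_0^{1-(n+2)/s}\|u\|_s^{(n+2)/s}\le C\eta_1^{1/2}e^{t/8},
\]
which improves the second bound in (\ref{boot}) for small $\eta_1$.

By (\ref{transport}), $|e_i^a|\le C\eps e^{-3t/4}$. Hence $e_i(u)=O(\eps e^{-5t/8})$. Write $\approx$ for equality of
frame components up to $O(\eps e^{-t/2})$. Let $\omega'=(\omega_{ijl})$ be the spatial connection. By the Codazzi
equation, $|\tilde R_{0ijl}|\le C|e(\chi)|+C|\omega'||\chi-1|$. So (\ref{transport}) gives
\[
 \dt|\omega'|\le-\tfrac34|\omega'|+C\eps e^{-5t/8},
\]
and $\omega'\approx0$. Also $\phi_i=e_i\phi\approx0$. The tensors $\Rm(g)$ and $(\nabla^g)^2\phi$ consist of spatial
frame derivatives of $u$ and of terms containing $\omega'$. They are thus $\approx0$, and so $q\approx0$. Since
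$N\theta\ge1$ by (\ref{boot}), equations (\ref{shear}), (\ref{ham}) and (\ref{field}) yield in turn
\begin{equation}\label{approx}
 \sigma\approx0,\qquad\theta\approx\theta_0(y),\qquad r:=\dt y-f(y)\approx0 .
\end{equation}

These relations determine all of $u$ in terms of $y$. Indeed, $\chi=N(\sigma+\theta/n)-\dt\ln N$, $\phi_0=N\pi$,
$\phi_{00}=\dt(N\pi)$, $\phi_{0i}\approx0$ and $\phi_{ij}\approx-\chi_{ij}\phi_0$. The curvature follows from the Gauss
and Codazzi equations and the spatial part of the Ricci equation in (\ref{jordan}). Hence $u\approx u_0(y)$ for a smooth
function $u_0$ with $u_0(0)=0$. Lemma \ref{ode}, applied on each $t$-line, now gives
$\|u\|_\infty\le C\eps^{2-2\vartheta}$. This improves the first bound in (\ref{boot}) for small $\eps$.

So (\ref{boot}) holds on $[0,t_*)$ in every chart. If $t_*$ were finite, (\ref{energy}) would bound all derivatives of
$u$, and (\ref{transport}) would bound $\det(e_i^a)$ away from zero. The solution would extend smoothly to $t_*$, and
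beyond by local existence. Hence $t_*=\infty$. Along a causal geodesic $\ddot t=-g(\chi\dot x,\dot x)\le0$, so $t$ grows at
most linearly in the affine parameter. As $M$ is compact, this proves future completeness.

\emph{Higher derivatives.} Lemma \ref{ode} and $u\approx u_0(y)$ verify the convergence hypothesis of Lemma
\ref{growth}. So $u\in\cO(0)$ on the unit balls, finitely many of which cover $M$. By interpolation, the relations
(\ref{approx}) then hold modulo $\cO(1/2)\subset\cO(\delta)$.

\emph{The background.} For small $\eps$ the function $y$ takes values in $Y$. Lemma \ref{perron} gives
$z\in\cO(\delta)$ on $M\times[0,\infty)$ with
\[
 \dt z=Lz+f_1(y+z)-f_1(y)-r,\qquad P^\delta z(0)=-P^\delta y(0),
\]
and $|z|\le C\eps$. For small $\eps$ the function $\bar y=y+z$ also stays in $Y$, and so it solves $\dt\bar y=f(\bar y)$.
Its initial value $v_0$ satisfies $P_0v_0=v_0$ and $|v_0|<\eps_0$. Thus $\bar y$ is a background. Let $a$ be its scale
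factor.

The frame $\hat e_i=aN^{-1}e_i$ is orthonormal for $a^{-2}\gamma$ and satisfies
\[
 \dt\hat e_i=-\big(N\sigma_{ij}+\delta_{ij}(N\theta-\bar N\bar\theta)/n\big)\hat e_j ,
\]
with coefficients in $\cO(\delta)$. It therefore converges to a frame, with remainder in $\cO(\delta)$. Hence
$A=\lim a^{-2}\gamma$ is a smooth Riemannian metric. The endomorphism $E$ taking the limit frame to $\hat e_i$ does not
depend on the chart. With $\Sigma=E^{-1}\sigma E$, the function $w=(E-1,\Sigma,y-\bar y)$ lies in $\cO(\delta)$ and solves
(\ref{red}). Lemma \ref{classify} completes the proof.
\end{proof}

Conversely, consider a solution having data. Its field converges uniformly to a function $\phi_\infty$ with values in the
critical set of $U$, where $U=U(0)$ by (\ref{loj}). Thus $\chi\to\Omega(\phi_\infty)$, while $\Rm(g)$, $\dt\phi$ and all terms
with $j\ge1$ in (\ref{small}) tend to zero. By Lemma \ref{ode}, $|\phi_\infty|\le C|v_0|^{2-2\vartheta}$. So all late slices
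satisfy (\ref{small}) if $|v_0|$ is below a fixed constant, however large the other data are. Since (\ref{small}) is an open
condition, all nearby Cauchy data on such a slice again develop into solutions having asymptotic data.

If the origin is an isolated critical point and $Y$ is chosen small, then $\phi_\infty=0$. In that case the solutions of
Theorem \ref{existence} are, at late times and up to translation of $t$, exactly the Gaussian developments of data
satisfying (\ref{small}).

Finally, let the model be (\ref{model}) and assume (\ref{bound}). Let $0<k_1\le k_2$ be the real parts of the roots of
$k(n-k)=\mu^2+\xi n(n+1)$, so that $k_1+k_2=n$. A term $t^le^{-(m+i\nu)t}$ with a smooth coefficient is said to have order
$m$, and is called \emph{pure} if $l=\nu=0$. Bieli considers formal solutions made of such terms, with finitely many below
any given order, for which
\begin{itemize}
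\item $e^{-2t}g$ starts at order zero with a Riemannian metric and is pure below order $n$;
\item $\phi$ has order at least $k_1$ and is pure below order $k_2$.
\end{itemize}
He shows \cite[Theorem 3]{Bie} that they are parametrized by the pure coefficients of $e^{-2t}g$ at orders $0$ and $n$ and two
coefficients of $\phi$, subject to a trace and a divergence condition.

\begin{theorem}\label{series}
Each of these formal solutions is the asymptotic expansion, with all derivatives, of a smooth solution, which is unique for
large $t$. Conversely, every solution in Theorem \ref{complete} has one of these formal solutions as its asymptotic expansion.
\end{theorem}

\begin{proof}
A Borel sum of a formal solution is tempered with $\psi=t$ and satisfies (\ref{E}) modulo $\cO(\infty)$. The first assertion
follows from Lemma \ref{correct}.

For the second, note that $P_0=0$, $\bar y=0$ and $a=e^t$. So (\ref{coeff}) has constant coefficients, and by induction each
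$w_m$ is a finite sum of terms of order at least $m$. Rearranging gives an asymptotic series for $w$, and hence for
$(g,\phi)$, which solves the equations formally. It remains to check the conditions on the orders.

The model is invariant under $\phi\mapsto-\phi$. Hence the equation for $y$ is odd in $y$ and those for $E$ and $\Sigma$ are
even. The linear parts are $\dt y=Ly$, $\dt\Sigma=-n\Sigma$ and $\dt E=-\Sigma$. By oddness the lowest order part of $y$ solves
$\dt y=Ly$. So $y$ has order at least $k_1$, and its part of order $k_1$ is pure if $k_1<k_2$.

Let $p$ and $p'$ be the lowest orders, possibly infinite, of impure terms in $y$ and in $(E,\Sigma)$. Impure terms of $\cF$ in
the equations for $(E,\Sigma)$ have order greater than $p'$ or at least $p+k_1$. In the equation for $y$ they have order greater
than $p$ or at least $p'+k_1$. The linear operators are invertible and preserve purity at orders in $(0,n)$ and in $(k_1,k_2)$
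respectively. Therefore
\[
 p'\ge\min\{n,p+k_1\},\qquad p\ge\min\{k_2,p'+k_1\}.
\]
If $p'<n$, the first inequality gives $p\le p'-k_1<k_2$ and the second then gives $p\ge p'+k_1$, a contradiction. So $p'\ge n$ and
$p\ge k_2$. Since $N$ is even in $\phi$, the series for $e^{-2t}g=N^{-2}A(E^{-1}\cdot,E^{-1}\cdot)$ is pure below order $n$.
\end{proof}

\section{Discussion}\label{discussion}

Solutions of curvature coupled scalar field models near a positive minimum of the potential have been classified by data
$(A,S,v)$ at future infinity. The constraint (\ref{divS}), spatial diffeomorphisms and the choice of the Gaussian slicing account
for $2n+1$ functions. This leaves $(n+1)(n-2)+2d$ free functions, as many as in the Cauchy problem.

Two examples show why the ansatz of \cite{Bie} has to be enlarged when $\mu^2=-\xi n(n+1)$. In that case
\[
 U=U(0)+\tfrac12\beta|\phi|^4+O(|\phi|^6),\qquad\beta=V''(0)-\frac{n(n+1)}{n-1}\,\xi^2 .
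\]
If $\beta>0$, Theorems \ref{existence} and \ref{complete} apply, and $v_0$ is a small complex function on $M$. By symmetry the
background field at $x$ moves on the real line through $v_0(x)$. If $v_0(x)\ne0$, the uniqueness in Lemma \ref{perron} shows that
the orbit is not in the strong stable manifold. It is then exponentially close to a non-zero orbit on the centre manifold
\cite{Car}, where $n\dt|\phi|=-2\beta|\phi|^3+O(|\phi|^4)$. At such points
\[
 |\phi|^2\sim\frac n{4\beta t},\qquad\ln a=t-\Big(\frac{\xi n}{4\beta(n-1)}+o(1)\Big)\ln t .
\]
At the zeros of $v_0$ the field decays exponentially and $a=e^t$. If instead $V=\Lambda F^{(n+1)/(n-1)}$, then $U$ is constant and
$\phi$ tends to the free function $v_0$. The asymptotic Hubble constant $(1-\xi|v_0|^2)^{1/(n-1)}$ then varies over $M$, which is the
obstruction noticed in \cite{Bie}.

Below the bound (\ref{bound}) the origin is a maximum of $U$. The theorems then apply near any point of a circle of positive minima
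of finite order on which $F>0$, as it occurs for symmetry breaking potentials.

The results have the following limits. The field is confined to a neighbourhood of one minimum, so fields winding around a circle of
minima and runaway potentials are not covered. The expansions are asymptotic and are not claimed to converge. The labelling of
solutions by $S$ and $v$, and with it the form $Z$, depends on the normalization chosen in (\ref{coeff}). Finally, the correspondence is
established between smooth objects, and sharp Sobolev estimates like those of \cite{Cic} are not proved here.

\end{document}
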